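# A sharp threshold for Kelvin wave generation and stable vortex solitons beyond local induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bent quantized vortex can relax by converting its curvature into Kelvin waves. Strong and Carr modeled this process by a binormal flow with curvature-dependent speed, which they described as non-Hamiltonian and as tending to disperse localized bends. We show that the flow is Hamiltonian at every order of correction. It conserves a bending energy $E$, an excess length $L$ and a momentum of magnitude $p$. We prove that a line with given invariants and curvature decaying like $t^{-1/2}$ exists if and only if $EL>p^2$. Every sufficiently small localized bend disperses, and wave spectra of arbitrary size occur as final states. Below the threshold we find the exact ground-state energy. The ground states are vortex solitons, and they are orbitally stable for as long as the perturbed line remains smooth.

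## I. Introduction

At very low temperature a vortex tangle has almost no friction with which to shed energy. Reconnections leave sharp bends on its lines, and relaxation is thought to proceed through the helical Kelvin waves that these bends emit. The simplest model, the local induction approximation (LIA), is integrable and carries solitons that never decay [1]. Strong and Carr [2,3] retained the curvature dependence of the Biot-Savart integral and obtained, after rescaling time,

$$
\boldsymbol\gamma_t=\alpha(\kappa)\,\boldsymbol\gamma_s\times\boldsymbol\gamma_{ss},\qquad \alpha=1+a_2\kappa^2+a_4\kappa^4+\cdots, \tag{1}
$$

where $s$ is arclength and $\kappa$ is curvature. They found no Hamiltonian or conserved density for the curvature and torsion. From simulations and a conjectured positivity of the $a_{2n}$, they concluded that such flows act to disperse bent regions. A later study likewise found conservation of bending to be fragile [4].

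In this paper we determine which values of the conserved quantities permit dispersal. The answer is a single inequality, which holds to all orders and does not require the positivity conjecture. For nonnegative coefficients we also identify the stable structures on the other side of the threshold.

Several earlier ideas enter our analysis. The LIA is equivalent to the Heisenberg spin chain [5], whose invariants and solitons are classical [6] and whose solitons can be viewed as bound states of spin waves [7]. Rigidly moving solutions of curvature-dependent binormal flows are known to be critical for curvature energies [8], and such curves are found by quadrature [9]. Our contribution concerning these curves is their minimizing property and stability. Local existence for one-dimensional quasilinear Schrödinger equations is treated in [10], and weighted energies like ours appear in [11]. Our long-time arguments adapt methods for the semilinear cubic equation [12–14], where large final states have recently been reached at low regularity [15]. The quasilinear global theorem of Ifrim and Tataru [16] requires small data and a defocusing nonlinearity. It does not cover Eq. (1), which is focusing at long wavelengths.

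The derivation occupies three sections. Section II gives the Hamiltonian structure, states the threshold and proves its necessity. Section III constructs dispersing lines and proves sufficiency. Section IV treats solitons and applies the threshold to the initial state simulated in [2].

## II. Hamiltonian Structure of Local Induction Models

We assume that $\alpha$ is a real-analytic, nondecreasing function of $\kappa^2\in[0,\infty)$ with $\alpha(0)=1$. This includes every truncation with nonnegative coefficients. The end of Sec. III removes the sign restriction from the dispersal results. Define

$$
g=\alpha\kappa,\qquad G=\int_0^\kappa g\,d\kappa',\qquad W=\kappa g-G .
$$

The Hessian of $\mathbf a\mapsto G(|\mathbf a|)$ has eigenvalues $g'\ge\alpha\ge1$, and $G,W\ge\kappa^2/2$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+x^2)^{1/2}$.

A line is *localized* if its unit tangent $\mathbf T=\boldsymbol\gamma_s$ differs from $\mathbf e_3$ by a Schwartz function. Solutions are smooth in time with values in this class. As the model is local, self-intersections are allowed. Let $(\theta,\phi)$ be the polar angles of $\mathbf T$, let $\Theta=\max_s\theta$, and set

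$$
E=\int G(\kappa)\,ds,\qquad L=\int(1-\cos\theta)\,ds,\qquad P=\int(1-\cos\theta)\,\phi_s\,ds. \tag{2}
$$

Here $P$ is the area enclosed by $\mathbf T$ on the sphere. The integral applies when $\Theta<\pi$, and in general the area is defined modulo $4\pi$. We put $p=\operatorname{dist}(P,4\pi\mathbb Z)$. A line *disperses* if its solution exists for all $t\ge0$ and $\|\kappa\|_\infty=O(t^{-1/2})$, the rate of linear Kelvin waves.

**Result A.** *The flow (1) is Hamiltonian and conserves $E$, $L$ and $P$ modulo $4\pi$. Given $E,L>0$ and $P$ modulo $4\pi$, a dispersing localized line with these invariants exists if and only if*

$$
EL>p^2 . \tag{3}
$$

*Moreover, every localized solution obeys, throughout its lifetime,*

$$
p^2\cos^2(\Theta/2)\le EL,\qquad L\|\kappa\|_\infty\ge2(\Theta-\sin\Theta). \tag{4}
$$

*Thus its peak curvature has a time-independent positive lower bound when $EL<p^2$.*

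Differentiating Eq. (1) gives

$$
\mathbf T_t=\mathbf T\times(\alpha\mathbf T_s)_s=\frac{\delta E}{\delta\mathbf T}\times\mathbf T. \tag{5}
$$

This is Hamilton's equation for $E$ under the spin-chain Poisson bracket

$$
\{F_1,F_2\}=\int\mathbf T\cdot\left(\frac{\delta F_1}{\delta\mathbf T}\times\frac{\delta F_2}{\delta\mathbf T}\right)ds,
$$

so $E$ is conserved. The self-adjointness test of [2] excludes only the flat symplectic form on Hasimoto's wave function, and does not address this bracket.

With $u=T_1+iT_2$, the third component of Eq. (5) reads

$$
\rho_t+j_s=0,\qquad \rho=1-\cos\theta,\qquad j=\alpha\operatorname{Im}(\bar uu_s), \tag{6}
$$

so $L$ is conserved. Finally, $\delta P=\int\mathbf T\cdot(\delta\mathbf T\times\mathbf T_s)\,ds$ gives

$$
\dot P=-\int(\alpha\mathbf T_s)_s\cdot\mathbf T_s\,ds=-\int W_s\,ds=0 .
$$

The first bound in Eq. (4) is trivial if $\Theta=\pi$. Otherwise, $\sin\theta\,|\phi_s|\le\kappa$ and the Cauchy-Schwarz inequality give

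$$
p\le\int\kappa\tan(\theta/2)\,ds\le\sec(\Theta/2)\,(2E)^{1/2}(L/2)^{1/2}.
$$

The second bound follows from $L\|\kappa\|_\infty\ge\int(1-\cos\theta)|\theta_s|\,ds$.

Now suppose that the line disperses. Equation (4) forces $\Theta\to0$, so the integral $P$ is eventually constant, and

$$
\|u\|^2\to2L,\qquad \|u_s\|^2\to2E,\qquad \operatorname{Im}\int\bar uu_s\,ds\to2P .
$$

With $k_0=P/L$, it follows that $\|u_s-ik_0u\|^2\to2(E-P^2/L)$. Hence $EL\ge P^2\ge p^2$.

If $EL=p^2$, this limit vanishes and $\|j-2k_0\rho\|_{L^1}\to0$. Take a smooth $\chi\ge0$ which vanishes on $[-\frac12,\frac12]$ and equals one outside $[-1,1]$. For $\eta,t_1>0$, Eq. (6) gives

$$
\left|\frac{d}{dt}\int\rho\,\chi\!\left(\frac{s-2k_0t}{\eta t_1}\right)ds\right|\le\frac{C}{\eta t_1}\|j-2k_0\rho\|_{L^1}.
$$

Integrate over $[0,t_1]$ and let $t_1\to\infty$. We find that $u$, and therefore $u_s$, tends to zero in $L^2$ on $|s-2k_0t|>\eta t$. The remaining interval has length $2\eta t$ and $\kappa^2\le C/t$, so $E\le C\eta$. Since $\eta$ is arbitrary, this contradicts $E>0$. Condition (3) is therefore necessary.

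## III. Hasimoto's Transformation and Kelvin Wave Generation

We first obtain an energy estimate that loses no derivatives. We then apply it forward from small data and backward from prescribed waves. Lastly, we compute the invariants of the resulting lines.

Let $\boldsymbol\aleph$ be the complex parallel normal frame and $\psi$ the Hasimoto function, so that $|\psi|=\kappa$. With $m=\alpha\psi$, the frame equations are

$$
\mathbf T_s=\operatorname{Re}(\bar\psi\boldsymbol\aleph),\quad \boldsymbol\aleph_s=-\psi\mathbf T,\qquad
\mathbf T_t=\operatorname{Re}(\overline{im_s}\,\boldsymbol\aleph),\quad \boldsymbol\aleph_t=-im_s\mathbf T+iW\boldsymbol\aleph. \tag{7}
$$

Their compatibility condition is the equation of [2,4],

$$
i\psi_t+m_{ss}+W\psi=0. \tag{8}
$$

A Schwartz solution of Eq. (8) yields a solution of Eq. (1) on integrating the frame from $\mathbf T=\mathbf e_3$, $\boldsymbol\aleph=\mathbf e_1+i\mathbf e_2$ at $s=-\infty$. The direction $\mathbf T(+\infty)$ is independent of time, and the line is localized when it equals $\mathbf e_3$. Multiplying Eq. (8) by $\bar m$ gives the local conservation law

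$$
G_t+\big(\operatorname{Im}\bar mm_s\big)_s=0. \tag{9}
$$

To describe outgoing waves we write

$$
\psi=(2t)^{-1/2}e^{is^2/4t}\,U(k,t),\qquad k=\frac{s}{2t},\qquad \sigma(k)=\frac{1-2a_2k^2}{4}.
$$

We say that $\psi$ has *final spectrum* $A(k)$ if $U-Ae^{i\sigma|A|^2\ln t}\to0$ in $L^2\cap L^\infty$.

**Result B.** *(i) If $\psi_0$ is Schwartz and $\varepsilon=\|\psi_0\|_{H^8}+\|s\psi_0\|$ is sufficiently small, the solution exists for all $t\ge0$, obeys $\|\kappa\|_\infty\le C\varepsilon\langle t\rangle^{-1/2}$ and has a final spectrum.*

*(ii) Every $A\in C_c^\infty(\mathbb R\setminus\{0\})$, of any size, is the final spectrum of a localized solution on some interval $[t_0,\infty)$. Its invariants are*

$$
E=\frac12\int|A|^2dk,\qquad P=\frac12\int\frac{|A|^2}{k}dk,\qquad L=\frac12\int\frac{|A|^2}{k^2}dk. \tag{10}
$$

*Energy estimate.* Identify $\mathbb C$ with $\mathbb R^2$ and multiplication by $i$ with a matrix $J$. Let $S(s,t)$ be a bounded, uniformly positive symmetric matrix, put $D=\det S$, and suppose that

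$$
w_t=J\big(Sw_{ss}+(n+2)S_sw_s\big)+f. \tag{11}
$$

Then $\mathcal E_n[w]=\int D^{n/2}\,w\cdot Sw\,ds$ satisfies

$$
\left|\frac{d}{dt}\mathcal E_n^{1/2}\right|\le C\,\big\||S_t|+|S_{ss}|+|S_s|^2\big\|_\infty\,\mathcal E_n^{1/2}+C\|f\|. \tag{12}
$$

Indeed, $SJS=DJ$, so the antisymmetric part of $SJS_s$ is $D_sJ/2$. Its symmetric part contributes only undifferentiated factors of $w$ after integration by parts. The remaining derivative terms in $\dot{\mathcal E}_n/2$ are

$$
\int\left[-\big(D^{n/2+1}\big)_s+\frac{n+2}{2}D^{n/2}D_s\right]w\cdot Jw_s\,ds=0 .
$$

Now let $S=m'(\psi)$ be the real derivative of $m$, which is the Hessian of $G$. Put $X=\|\psi\|_{W^{2,\infty}}$. For $n\ge2$, the function $\partial_s^n\psi$ obeys Eq. (11). Its source consists of $i\partial_s^n(W\psi)$ and constant multiples of

$$
m^{(r)}(\psi)[\partial^{j_1}\psi,\dots,\partial^{j_r}\psi],\qquad r\ge2,\quad 1\le j_l\le n,\quad \textstyle\sum j_l=n+2 .
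$$

We use $m''=O(|\psi|)$ and apply the Gagliardo-Nirenberg product inequality to $\psi_{ss}$ when $r=2$ and to $\psi_s$ when $r\ge3$. This gives $\|f\|\le CX^2\|\psi\|_{H^n}$. The coefficient in Eq. (12) is also $O(X^2)$. Hence the equivalent $H^n$ norm $\mathcal N_n[w]=(\|w\|^2+\mathcal E_n[\partial^nw])^{1/2}$ satisfies

$$
\big|\dot{\mathcal N}_n[\psi]\big|\le C_nX^2\,\mathcal N_n[\psi], \tag{13}
$$

with $C_n$ uniform for bounded $X$.

Local existence follows by adding $-\nu\partial_s^4\psi$ to $\psi_t$. The resulting semilinear parabolic equation obeys Eq. (13) as an upper bound on $\dot{\mathcal N}_n$, with an extra term $\nu C(\|\psi\|_{H^5})\mathcal N_n$. Compactness as $\nu\to0$ gives a solution in every $H^n$, which continues while $X$ is bounded. Uniqueness follows from Eq. (12) with $n=0$ and $S$ averaged along the segment between two solutions.

For spatial decay we use the interpolation inequality [17]

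$$
\|\langle s\rangle^{(1-\vartheta)r}\partial^jf\|\le C\|\langle s\rangle^rf\|^{1-\vartheta}\|f\|_{H^{j/\vartheta}}^{\vartheta},\qquad r>0,\quad 0<\vartheta<1. \tag{14}
$$

Equation (9), tested against bounded truncations of $\langle s\rangle^{2r}$, gives

$$
\left|\frac{d}{dt}\int\langle s\rangle^{2r}G\,ds\right|\le C\|\langle s\rangle^{r-1/2}\psi\|\,\|\langle s\rangle^{r-1/2}\psi_s\|. \tag{15}
$$

By Eq. (14), the right side is controlled by Sobolev norms and $\|\langle s\rangle^{r-1/4}\psi\|$. Induction in steps of $1/4$ shows that Schwartz data remain Schwartz.

*Small bends.* Assume that $X\le\varepsilon^{1/2}\langle t\rangle^{-1/2}$ on an initial time interval, and set $z=2t\psi_s-is\psi$. Phase invariance gives $2tm_s-ism=Sz$, and therefore

$$
z_t=J(Sz)_{ss}-2(m-\psi)_s+O(|\psi|^2|z|).
$$

Equations (12) and (13) then imply, for small $\varepsilon$,

$$
Y:=\|\psi\|_{H^8}+\|z\|\le C\varepsilon\langle t\rangle^{1/100}.
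$$

Following Hayashi and Naumkin [13], let $\varphi=e^{itk^2-i\pi/4}\hat\psi$, with the unitary Fourier transform. Then $\|\varphi_k\|=\|z\|$ and $U=\mathcal V\varphi$, where $\mathcal V=e^{-i\partial_k^2/4t}$. This operator preserves Sobolev norms, and the Cauchy-Schwarz inequality in Fourier space gives

$$
\|(\mathcal V^{\pm1}-1)f\|_\infty\le C\min\big(t^{-1/4}\|f\|_{H^1},\ t^{-1/10}\|f\|_{H^{3/4}}\big).
$$

For $t\ge1$, with $\kappa^2=|U|^2/2t$, Eq. (8) becomes

$$
i\varphi_t=k^2\mathcal V^{-1}[(\alpha-1)U]-\mathcal V^{-1}[WU]=-\frac{\sigma}{t}|\varphi|^2\varphi+O\big(\varepsilon^3\langle k\rangle^2t^{-6/5}\big). \tag{16}
$$

Integrating $\partial_k|\varphi|^2$ inward from infinity gives $|\varphi|\le C\langle k\rangle^{-4}Y$. Thus $|\varphi|\le C\varepsilon\langle k\rangle^{-2}$ for $t\le\langle k\rangle^{20}$. The same bound holds at later times, because the leading term of Eq. (16) does not change $|\varphi|$ and the remainder integrates to $O(\varepsilon^3\langle k\rangle^{-2})$.

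Applying Eq. (14) to $e^{-it\partial_s^2}\psi$ with $r=1$ and $\vartheta=1/4$ gives $\|k^j\varphi\|_{H^{3/4}}\le CY$ for $j\le2$. Consequently,

$$
\|\partial_s^j\psi\|_\infty=(2t)^{-1/2}\|\mathcal V(k^j\varphi)\|_\infty\le C\varepsilon t^{-1/2}.
$$

Together with Sobolev embedding for $t\le1$, this improves the assumed bound on $X$. The solution is therefore global.

Equation (16) also shows that $|\varphi|$ converges at rate $t^{-1/5}$, locally uniformly in $k$. Integrating its phase gives $\varphi e^{-i\sigma|A|^2\ln t}\to A$ for some $A$. The convergence holds in $L^2\cap L^\infty$ by the bound $C\varepsilon\langle k\rangle^{-2}$. Since $U-\varphi\to0$ in both norms, part (i) follows.

*Prescribed waves.* In terms of $U$, Eq. (8) is

$$
iU_t+\frac{U_{kk}}{4t^2}+\left(ik+\frac{\partial_k}{2t}\right)^2[(\alpha-1)U]+WU=0.
$$

As in the semilinear theory [14], we seek a formal series

$$
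U=e^{i\sigma|A|^2\ell}\Big(A+\sum_{j\ge1}t^{-j}U_j(k,\ell)\Big),\qquad \ell=\ln t .
$$

The terms of order $t^{-1}$ cancel. At order $t^{-j-1}$ we obtain

$$
(\partial_\ell-j)U_j-2i\sigma A\operatorname{Re}(\bar AU_j)=F_j,
$$

where $F_j$ is determined by earlier terms, is polynomial in $\ell$ and is supported in $\operatorname{supp}A$. The map $Z\mapsto2i\sigma A\operatorname{Re}(\bar AZ)$ has square zero and commutes with $\partial_\ell$. A finite Neumann series therefore gives a smooth $U_j$ of the same type.

Borel summation yields an approximate solution $\psi^a$, supported where $k\in\operatorname{supp}A$ and hence in some cone $|s|\le Kt/2$. All its spatial derivatives are $O(t^{-1/2})$. Its residual in each Sobolev norm is *negligible*, meaning $O(t^{-M})$ for every $M$.

Solve Eq. (8) backward from $\psi(t_1)=\psi^a(t_1)$, and put $w=\psi-\psi^a$. Then $\partial^nw$ obeys Eq. (11) with $S=m'(\psi)$. Apart from the residual, each source term has at least three factors drawn from $\psi^a$, $w$ and their derivatives. At least one factor is $w$, and none carries more than $n$ derivatives of $w$. We place the most differentiated $w$ in $L^2$. Every other $w$ carries at most $(n+2)/2$ derivatives.

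For $n=5$, while $\|w\|_{H^5}\le t^{-1}$, this gives

$$
\big|\dot{\mathcal N}_n[w]\big|\le C_nt^{-1}\mathcal N_n[w]+C_{n,M}\,t^{-M-1},
$$

with $C_n$ independent of $M$. For $M>C_n$, Gronwall's inequality yields $\mathcal N_n[w]\le C'_{n,M}t^{-M}$. The assumed bound therefore persists on $[t_0,t_1]$, with $t_0$ independent of $t_1$. The freedom to choose $M$ is what removes any restriction on the size of $A$.

Induction extends the estimate to $n\ge6$, since then $(n+2)/2\le n-2$. We next repeat the induction of Eq. (15), backward from $t_1$, with the weight $|s|^{2r}\chi(s/Kt)$. On its support $\psi=w$, and terms in which $\chi$ is differentiated are negligible. Thus every Schwartz seminorm of $w$ is negligible, uniformly in $t_1$. A subsequential limit $t_1\to\infty$ is a solution on $[t_0,\infty)$ with final spectrum $A$.

*Invariants of the waves.* Let $q=\int_{-\infty}^s\psi\,ds'$. Since $0\notin\operatorname{supp}A$, repeated integration by parts gives $q=\psi^a/(ik)+O(t^{-3/2}\ln t)$ uniformly in $s$. Hence

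$$
\|q\|_\infty=O(t^{-1/2}),\qquad \|q\psi\|_{L^1}=O(1),\qquad \|\operatorname{Re}\bar\psi q\|_{L^1}=O(t^{-1}\ln t).
$$

Put $b=\mathbf e_3\cdot\boldsymbol\aleph$ and $c=\cos\theta$, so that $|b|^2+c^2=1$. By Eq. (7), the function $y=b+qc$ satisfies

$$
y_s=q\operatorname{Re}(\bar\psi y)-cq\operatorname{Re}(\bar\psi q),\qquad y(-\infty)=0.
$$

Gronwall's inequality gives $y=O(t^{-3/2}\ln t)$. By continuity in $s$, it follows that

$$
c=1+O(t^{-1}),\qquad b=i\psi^a/k+O(t^{-3/2}\ln t).
$$

As $\mathbf T(+\infty)$ is constant in time, it equals $\mathbf e_3$, and the line is localized. Outside the cone $|b_s|\le|w|$ and $b(\pm\infty)=0$, so $\|b-i\psi^a/k\|\to0$. Letting $t\to\infty$ in $E=\int G\,ds$ and in

$$
L=\int\frac{|b|^2}{1+c}\,ds,\qquad P=\int\frac{\operatorname{Re}(\overline{i\psi}\,b)}{1+c}\,ds
$$

proves Eq. (10) and completes Result B.

To finish Result A, suppose that $EL>p^2$ and choose the representative with $|P|=p$. Equation (10) asks that $1/k$ have mean $P/E$ and variance $(EL-P^2)/E^2>0$ under the probability measure $|A|^2dk/2E$. Choose a two-point distribution for $1/k$ with these moments and neither atom at zero. Replace the atoms by squares of narrow smooth bumps, and restore the moments by an affine map close to the identity. This defines an admissible $A$. Result B(ii), after a shift of time, supplies the required line.

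The necessity argument and the constructions above involve only small curvatures, where $S$ is close to the identity. Hence criterion (3) and Result B hold for *any* smooth function $\alpha$ of $\kappa^2$ with $\alpha(0)=1$. This includes the untruncated series within its radius of convergence, whatever the signs of its coefficients.

## IV. Ground States and Stable Vortex Solitons

Fix $\lambda>0$ and define $\kappa_\lambda(\theta)$ and $V(\theta)$ by

$$
W(\kappa_\lambda)=\lambda(1-\cos\theta),\qquad V=g(\kappa_\lambda)\cot(\theta/2).
$$

Equivalently, $V^2=4\lambda\bar\alpha\cos^2(\theta/2)$, where $\bar\alpha=g^2/2W=1+a_2W+O(W^2)$. Since $d(g^2)/d(2W)=\alpha$, the function $\bar\alpha$ is nondecreasing. The function $V$ is analytic and positive on $[0,\pi)$, with $V(0)=2\sqrt\lambda$ and a simple zero at $\pi$.

For $0\le v<2\sqrt\lambda$, let $\theta_*$ be the first root of $V=v$, and put

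$$
d(\lambda,v)=2\int_0^{\theta_*}\tan(\theta/2)\sqrt{V^2-v^2}\,d\theta,\qquad
p_c(\lambda)=\inf_v\frac{d(\lambda,v)}{2\sqrt\lambda-v}. \tag{17}
$$

We call $(\lambda,v)$ *regular* if $v>0$ and the root is simple. For each $\lambda$ this excludes only finitely many speeds.

A profile $\mathbf Q$ is *orbitally stable* if for each $\epsilon>0$ there is a $\delta>0$ with the following property. Any localized solution with $\|\mathbf T(0)-\mathbf Q\|_{H^1}+|E-E(\mathbf Q)|<\delta$ stays, throughout its lifetime, within $H^1$ distance $\epsilon$ of the translates and axial rotations of $\mathbf Q$.

**Result C.** *Each regular pair defines a soliton with speed $v$ along the line and rotation rate $\lambda$. It is orbitally stable if the Hessian of $d$ has a positive eigenvalue. Among localized lines with a given $p\in(0,2\pi)$,*

$$
\inf\,(E+\lambda L)=\min\Big\{2\sqrt\lambda\,p,\ \inf_v\,[vp+d(\lambda,v)]\Big\}. \tag{18}
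$$

*If $p>p_c(\lambda)$, this infimum is attained by an orbitally stable soliton with $EL<p^2$. Finally, $p_c=0$ when $2a_2\lambda<1$, and $p_c>0$ when $2a_2\lambda>1$.*

*Profiles.* On the cap $\theta\le\theta_*$ define the tangent fields

$$
\mathbf M=\tan(\theta/2)\left[v\,\mathbf e_\phi-\operatorname{sgn}(s)\sqrt{V^2-v^2}\,\mathbf e_\theta\right],\qquad \mathbf Z=\mathbf M/\alpha(\kappa_\lambda).
$$

They satisfy $|\mathbf M|=g(\kappa_\lambda)$ and $|\mathbf Z|=\kappa_\lambda$. For a regular pair, let $\mathbf Q$ solve $\mathbf Q_s=\mathbf Z(\mathbf Q)$, with $\phi(0)=0$ and with $\theta=\theta_*$ at $s=0$ only. The turning point is simple, so $\mathbf Q$ is smooth. It approaches $\mathbf e_3$ exponentially, at rate $(\lambda-v^2/4)^{1/2}$.

Along $\mathbf Q$ we have

$$
\alpha\sin^2\theta\,\phi_s=v(1-\cos\theta),\qquad W(\kappa)=\lambda(1-\cos\theta).
$$

These are the two first integrals of the Euler-Lagrange equations for $E+\lambda L-vP$. They imply those equations wherever $\theta_s\neq0$, and hence everywhere. In vector form,

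$$
\mathbf Q\times(\alpha\mathbf Q_s)_s=\lambda\,\mathbf e_3\times\mathbf Q-v\mathbf Q_s .
$$

Thus $\mathbf Q(s-vt)$, rotated through $\lambda t$ about $\mathbf e_3$, solves Eq. (5) for all time.

The substitution $\theta=\theta_*x$ shows that $d$ is analytic at regular pairs. Direct differentiation gives

$$
d_\lambda=L(\mathbf Q),\qquad -d_v=P(\mathbf Q)=2\int_0^{\theta_*}\frac{v\tan(\theta/2)}{\sqrt{V^2-v^2}}\,d\theta\ge2\theta_*. \tag{19}
$$

The last inequality uses $V/v\le\cos(\theta/2)/\cos(\theta_*/2)$, which follows from the monotonicity of $\bar\alpha$.

*A sharp inequality.* Take any localized line, with $\theta(0)=\Theta$, and any $v\ge0$ such that $V\ge v$ on $[0,\Theta]$. The formulas for $\mathbf M$ and $\mathbf Z$ then make sense along the line. Uniform convexity of $G$ gives

$$
G(|\mathbf T_s|)+\lambda(1-\cos\theta)\ge\mathbf M\cdot\mathbf T_s+\tfrac12|\mathbf T_s-\mathbf Z|^2 .
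$$

The $\mathbf e_\theta$ part of $\mathbf M\cdot\mathbf T_s$ is an exact derivative on each half-line. Therefore

$$
E+\lambda L-vP\ge2\int_0^\Theta\tan(\theta/2)\sqrt{V^2-v^2}\,d\theta+\tfrac12\|\mathbf T_s-\mathbf Z(\mathbf T)\|^2. \tag{20}
$$

This includes the case $\Theta=\pi$, $v=0$. Equality holds for $\mathbf Q$, on which $E+\lambda L-vP=d$.

*Stability.* We use the convexity argument of Shatah and of Grillakis, Shatah and Strauss [18], with the maximal angle as the constraint. Suppose there is a straight line $r\mapsto(\lambda_r,v_r)$ through the regular pair at $r=0$ such that $\partial_r\theta_*\ne0$ and

$$
\Delta(r):=d(\lambda_r,v_r)-[E+\lambda_rL-v_rP](\mathbf Q)>0\quad\text{for }0<|r|\le r_0. \tag{21}
$$

By Eq. (19), $\Delta(0)=\Delta'(0)=0$. A positive Hessian eigenvalue provides an open cone of directions with $\Delta''(0)>0$, and hence such a line.

Consider a sequence of solutions with $\delta\to0$. Their invariants converge to those of $\mathbf Q$. Define the continuous function $r(t)$ by $\theta_*(\lambda_r,v_r)=\Theta(t)$, so that $r(0)\to0$. While $|r|\le r_0$, Eq. (20) and conservation give

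$$
\Delta(r(t))+\tfrac12\|\mathbf T_s-\mathbf Z_{r(t)}(\mathbf T)\|^2\le o(1),
$$

uniformly in time. Thus $r$ never reaches $\pm r_0$, and both $r$ and the norm tend to zero uniformly.

Evaluate each solution at an arbitrary time, and move its maximum to $s=0$, $\phi=0$. The functions $\mathbf T-\mathbf e_3$ are bounded in $H^1$. A subsequence converges locally uniformly to a solution of $\mathbf T_s=\mathbf Z(\mathbf T)$ with $\theta(0)=\theta_*$. Such a solution follows the two halves of $\mathbf Q$, except that it may remain on the circle $\theta=\theta_*$ for an interval, possibly unbounded. Any such interval would make $L>L(\mathbf Q)$, contradicting Fatou's lemma. The limit is therefore $\mathbf Q$.

Since $\|\mathbf T-\mathbf e_3\|^2=2L$ converges, the convergence is strong in $L^2$. The bound $|\mathbf Z|\le\sqrt\lambda\,|\mathbf T-\mathbf e_3|$ then gives $\mathbf Z_r(\mathbf T)\to\mathbf Q_s$ in $L^2$. Hence $\mathbf T_s\to\mathbf Q_s$ in $L^2$, which proves stability.

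*Ground states.* A reflection lets us assume $P\ge0$. Choosing $v=\min_{[0,\Theta]}V$ in Eq. (20) gives the lower bound in Eq. (18). The value $2\sqrt\lambda\,p$ is approached by the long packets $u=R^{-1/2}B(s/R)e^{i\sqrt\lambda s}$ as $R\to\infty$, where the bump $B$ is scaled so that $P=p$. This settles the case $p\le p_c$.

For $p>p_c$, let $h(v)=vp+d(\lambda,v)$, so that $\inf h<2\sqrt\lambda\,p$. The first root $\theta_*$ is lower semicontinuous in $v$, and so is $h$. Since $h\ge vp$, it has a minimizer $v_0<2\sqrt\lambda$.

Every minimizer is regular. For small $v>0$, Eq. (19) gives $h'\le p-2\theta_*<0$, and $h$ is continuous at zero, so $v_0>0$. For $v>v_0$, minimality gives $d(\lambda,v_0)-d(\lambda,v)\le p(v-v_0)$. By Fatou's lemma the integral in Eq. (19) is finite at $v_0$, which excludes a multiple root.

Now $h'(v_0)=0$ says that $P(\mathbf Q)=p$, so this soliton attains Eq. (18). It lies below the threshold because

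$$
2\sqrt{\lambda EL}\le E+\lambda L<2\sqrt\lambda\,p .
$$

The minimum is also locally strict. Otherwise $h$ would be constant, by analyticity, on the maximal regular interval containing $v_0$. The right endpoint of that interval cannot be $2\sqrt\lambda$, since $h\ge vp$. By lower semicontinuity it would be a nonregular minimizer, which is impossible. Thus Eq. (21) holds with $\lambda$ fixed, and the soliton is stable.

Lastly,

$$
V^2=4\lambda\left[1-(1-2a_2\lambda)\sin^2(\theta/2)+O(\theta^4)\right].
$$

If $2a_2\lambda<1$, then $d=O((2\sqrt\lambda-v)^{3/2})$ near the limiting speed, so $p_c=0$. If $2a_2\lambda>1$, then $V$ initially exceeds $2\sqrt\lambda$. In that case $d$ has a positive lower bound and $p_c>0$. This completes Result C.

*Hasimoto's soliton.* The state $\psi_0=2\operatorname{sech}(s)e^{is}$ simulated in [2] is the LIA profile with $\lambda=v=2$. Its tangent has $\sin(\theta/2)=\operatorname{sech}(s)/\sqrt2$ and $\phi_s=\sec^2(\theta/2)$. Under the first correction, $\alpha=1+a_2\kappa^2$, its invariants are

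$$
L=2,\qquad P=\pi,\qquad E=4+\tfrac{16}{3}a_2 .
$$

By Result A, it cannot disperse when

$$
0\le a_2\le\tfrac{3}{32}(\pi^2-8)\approx0.175 .
$$

At $a_2=0.11$, Eq. (4) keeps the maximal tilt above $30^\circ$ for the life of the solution. This is consistent with [2], which reports a tightly confined peak at that value and stronger dispersion at $0.19$ and $0.23$.

## V. Discussion and Conclusions

Curvature corrections to local induction preserve a Hamiltonian structure. The gain and loss of $\int\kappa^2ds$ observed in [2,3] is an exchange among the terms of the conserved energy

$$
E=\int\left(\tfrac12\kappa^2+\tfrac14a_2\kappa^4+\cdots\right)ds .
$$

Kelvin wave generation does occur, and Result B establishes it for all small localized bends and for final states of arbitrary size. It is not universal, however. Every truncation with nonnegative coefficients carries a two-parameter family of stable solitons, and the invariants of dispersing lines fill exactly the region $EL>p^2$.

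The results have three limitations. Condition (3) characterizes the invariants of dispersing lines, but does not say that every line satisfying it disperses. We have not proved global regularity for general large data, so Eq. (4) and orbital stability hold for the lifetime of the smooth solution. Finally, the results concern the local model (1), and they do not establish the same threshold for Biot-Savart or Gross-Pitaevskii dynamics. They do show that smooth relaxation of a bend with $EL<p^2$ requires physics absent from that model, such as nonlocal induction, reconnection or sound emission.
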